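# A short proof of the compactness theorem for SO(3) instantons on ℝ × M

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a three-manifold with a cylindrical end. G. Xu proved that a sequence of instantons of bounded energy on $\mathbb R\times M$ subconverges to a stable tree of instantons, holomorphic spheres, and holomorphic discs with immersed Lagrangian boundary. We give a short proof of the full theorem. It rests on a scale-invariant curvature estimate that holds up to the boundary, which we obtain from a linear Liouville theorem and the maximum principle.

## 1. Introduction

Let $[0,\infty)\times\Sigma$ be the end of $M$. The energy of a sequence of instantons on $\mathbb R\times M$ can concentrate at points, drift apart, or spread over larger and larger regions. In the last case it forms holomorphic curves in the moduli space $\mathcal R$ of flat connections on $\Sigma$.

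**Previous results.** The interior adiabatic limit is due to Dostoglou and Salamon [DS]. Related limits were studied by Chen [C], Nishinou [Ni] and Duncan [Du]. Compactness theorems for other boundary problems were proved by Wehrheim [We], by Lipyanskiy [Li], and recently by Wuebben [Wu], who collapses a compression body in the mixed equation. The complete bubble-tree theorem on $\mathbb R\times M$ is due to Xu [X, Theorems 1.4 and 6.4]. I know of no other proof of it.

The difficulty is that the compact part of $M$ imposes only an approximate Lagrangian boundary condition. Xu combines the estimates of [DS], an interior bubbling analysis, an isoperimetric inequality for the Chern–Simons functional, annulus lemmas and a diameter estimate. This gives Hölder control at the boundary, but no bound on the rescaled energy density there [X, §5.2]. Further arguments are therefore needed to locate the bubbles, to lift the boundary values, and to exclude loss of energy along the boundary [X, §§5.2–5.5].

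**What is new.** We prove the missing density bound (Theorem 2). It follows from one observation, Lemma 7: where the curvature is small, it is detected by the oscillation of the associated holomorphic map to $\mathcal R$. The same lemma gives decay on necks (Theorem 3). Convergence up to the boundary and the boundary lift then follow from Arzelà–Ascoli, and conservation of energy follows from dominated convergence.

The proof does not use the Chern–Simons functional, an isoperimetric inequality, the estimates of [DS], Gromov compactness, removal of singularities for curves, or previously known energy gaps for curves or for instantons on $\mathbb C\times\Sigma$. No lemma of [X] is used. The classical inputs are listed in §2.3. The same proof covers $\mathbb C\times\Sigma$ [X, Theorem 1.5] and allows clean self-intersections.

**Borrowed ideas.** Projecting an instanton to a holomorphic map is taken from [Du, X]. Proving estimates by blow-up and a Liouville theorem is a method I take from Simon [Si]. The choice of point in Theorem 2 is the Heinz–Schoen trick, and Lemma 4(c) is Kuranishi's argument. The tree is built by soft rescaling, as in [MS, §4.7] and [X, §7].

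## 2. Setting and results

### 2.1 Hypotheses

Let $M=M_0\cup([0,\infty)\times\Sigma)$ be a connected oriented Riemannian three-manifold, with $M_0$ compact and the product metric on the end. Let $P\to M$ be an $SO(3)$-bundle, pulled back from $\Sigma$ on the end. As in [X], gauge transformations are the automorphisms that lift to $SU(2)$.

Let $\mathcal R$ and $L$ be the moduli spaces of flat connections on $\Sigma$ and $M_0$, and let $\iota:L\to\mathcal R$ be restriction. Cohomology has coefficients in the flat adjoint bundle. We make Xu's standing assumptions [X, Hypothesis 2.10], listed here with their standard consequences.

* **(H1)** $P$ is nontrivial on each component of $\Sigma$. Then $H^0(\Sigma)=0$ for every flat connection, and $\mathcal R$ is a compact Kähler manifold. Its tangent space $H^1(\Sigma)$ is the space of harmonic forms, with the $L^2$ metric and the complex structure $*$.
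* **(H2)** $H^2(M_0)=0$ for every flat connection. By duality, $H^1(M_0)\to H^1(\Sigma)$ is then injective. Moreover $L$ is a compact manifold and $\iota$ is a Lagrangian immersion.
* **(H3)** $\iota$ has transverse double points.

A *branch* is the image under $\iota$ of a small neighbourhood of a point of $L$. We use (H3) only through the following property of any two branches $\Lambda_\pm$ through a point $b$, possibly equal:
$$\operatorname{dist}(p,\Lambda_+\cap\Lambda_-)\le C\big(\operatorname{dist}(p,\Lambda_+)+\operatorname{dist}(p,\Lambda_-)\big)\quad\text{for $p$ near $b$.}\tag{1}$$
This also holds whenever the branches meet cleanly.

### 2.2 Notation

Write $z=s+it$ and $\mathbb H=\{t\ge0\}$. We treat two cases together:

* $X=\mathbb R\times M=(\mathbb R\times M_0)\cup(\mathbb H\times\Sigma)$ and $S=\mathbb H$;
* $X=\mathbb C\times\Sigma$ and $S=\mathbb C$, with $\operatorname{dist}(\cdot,\partial S)=\infty$.

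Let $\pi:X\to S$ be the projection, which sends $\{s\}\times M_0$ to $s\in\partial\mathbb H$. It is proper and 1-Lipschitz. Put $D(z,r)=\{z'\in S:|z'-z|\le r\}$.

An *instanton* is an anti-self-dual (ASD) connection $A$ on the pulled-back bundle over $X$ with $E(A)=\frac12\int|F_A|^2<\infty$. Define
$$\mu=\pi_*\big(\tfrac12|F_A|^2\,d\mathrm{vol}\big),\qquad f(z)=\mu(D(z,1))^{1/2}.$$
The measure $\mu$ is the sum of an area density $e(z)\,ds\,dt$ and a line density $e_0(s)\,ds$ on $\partial S$. The function $f$ is continuous.

Let $B(z)=A|_{\{z\}\times\Sigma}$, and let $x(s)$ be the gauge class of $A|_{\{s\}\times M_0}$. We give such classes the $L^2$ distance between orbits. This is a metric: if $g_n^*A\to A'$ in $L^2$, then $g_n$ is bounded in $L^2_1$, and a weak limit carries $A$ to $A'$. It induces the usual topology on the compact space $L$.

Objects attached to a sequence $A_n$ carry the subscript $n$. Constants $C$ never depend on $n$.

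### 2.3 Classical inputs

**(U1) Uhlenbeck's small-energy estimate** [DK, §2.3]. There is $\varepsilon_0>0$ such that $f(z)\le\varepsilon_0$ implies $|\nabla_A^kF_A|\le C_kf(z)$ on $\pi^{-1}(z)$ for all $k$. This is the usual estimate on balls of fixed radius, and it is uniform because $X$ has bounded geometry. In particular $e,e_0\le Cf^2$ at such points.

**(U2) Uhlenbeck compactness** [DK, §4.4]. A sequence of ASD connections with locally bounded energy, on an exhaustion of a four-manifold, has a subsequence that converges smoothly modulo gauge off a discrete set. The limit extends to an ASD connection. The energy measures converge to that of the limit plus a mass at each point of this set, equal to a positive integer multiple of the energy of the basic instanton on $S^4$.

Our four-manifolds have no closed components, so bundles on them are determined by $w_2$, and the limit lives on the original bundle. Gauge transformations have finite index among all automorphisms, with quotient $H^1(\,\cdot\,;\mathbb Z/2)$, which is unchanged by deleting points. So (U2) holds for our gauge group.

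**(NS) The Narasimhan–Seshadri theorem** [NS, AB, D]. Regard connections on $P|_\Sigma$ as holomorphic structures with fixed determinant on a rank-two bundle of odd degree. The stable ones form an $L^2_2$-open set containing the flat connections. Each stable complex gauge orbit contains exactly one gauge class of flat connections. The resulting map $\Pi$ from the stable set to $\mathcal R$ is holomorphic. Its differential at $B$ kills $\operatorname{im}d_B$, and at a flat $B$ it sends a closed form to its cohomology class.

We write $u(z)=\Pi(B(z))$ where this is defined. This is the map used in [X] to define convergence.

**(Ho) Hodge theory with boundary** [Sc]. Let $\Gamma$ be flat on $M_0$ with $H^2(M_0)=0$. There is an operator $G$ on forms, of degree $-1$ and bounded $L^2_k\to L^2_{k+1}$, such that $d_\Gamma G+Gd_\Gamma=1$ on two-forms. It is $d_\Gamma^*$ composed with the Green operator for absolute boundary conditions.

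### 2.4 The compactness theorem

A *frame* is a sequence of maps $\varphi_n(z)=c_n+\rho_nz$, with $c_n\in S$, such that:

* either $\rho_n\equiv1$ (*scale $1$*) or $\rho_n\to\infty$ (*scale $\infty$*);
* either all $c_n\in\partial S$ (*domain $S'=\mathbb H$*) or $\operatorname{dist}(c_n,\partial S)/\rho_n\to\infty$ (*domain $S'=\mathbb C$*).

We say that $A_n$ *converges in a frame of scale $1$* if its translates by $-c_n$ converge as in (U2) to an instanton on $\mathbb R\times M$ or $\mathbb C\times\Sigma$, together with finitely many point masses.

We say that $A_n$ *converges in a frame of scale $\infty$* if there are

* a finite set $W\subset S'$ and masses $m_w>0$ for $w\in W$,
* a continuous map $U:S'\setminus W\to\mathcal R$, holomorphic in the interior,
* a continuous map $\gamma:\partial S'\setminus W\to L$ with $\iota\circ\gamma=U$,

such that the following hold.

1. Locally uniformly off $W$, up to the boundary, $f_n\circ\varphi_n=O(1/\rho_n)$, $u_n\circ\varphi_n\to U$ and $x_n\circ\varphi_n\to\gamma$.
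2. In the interior of $S'\setminus W$, $u_n\circ\varphi_n\to U$ in $C^\infty_{\rm loc}$ and $\rho_n^2\,e_n\circ\varphi_n\to|\partial_sU|^2$ in $C^0_{\rm loc}$.
3. $\varphi_n^*\mu_n\to|\partial_sU|^2ds\,dt+\sum_w m_w\delta_w$ as Radon measures on $S'$.

At either scale, the *mass* of the limit is the total mass of $\lim\varphi_n^*\mu_n$. Its *values at infinity*, if they exist, are
$$b=\lim_{z\to\infty}U(z)\in\mathcal R\qquad\text{and, if $S'=\mathbb H$,}\qquad \ell_\pm=\lim_{s\to\pm\infty}\gamma(s)\in L.$$
At scale $1$ we take instead the smooth limits, modulo gauge, of the slices of the limiting instanton over $\{z\}\times\Sigma$ and $\{s\}\times M_0$.

**Theorem 1 (Xu).** *Let $A_n$ be instantons on $X$ with bounded energy. After passing to a subsequence, either all $A_n$ are flat and converge smoothly modulo gauge, or there is a finite rooted tree with a frame $\varphi_n^v$ for each vertex $v$ such that the following hold.*

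**(a) Convergence.** *$A_n$ converges in every frame. The root has domain $S$ and mass $\lim E(A_n)$.*

**(b) Nodes.** *Vertices of scale $1$ are leaves. The children of a vertex $v$ of scale $\infty$ correspond bijectively to the points $w\in W_v$. The child $v'$ at $w$ has mass $m_w$, has domain $\mathbb H$ exactly when $w$ is a boundary point, and satisfies $(\varphi^v_n)^{-1}\circ\varphi_n^{v'}\to w$.*

**(c) Matching.** *Every vertex has values at infinity, and $\iota(\ell_\pm)=b$. If $b,\ell_\pm$ belong to the child of $v$ at $w$, then $U_v(z)\to b$ as $z\to w$. If $w$ is a boundary point, then also $\gamma_v(s)\to\ell_\pm$ as $s\to w^\pm$.*

**(d) Stability.** *Every vertex has positive mass. If $U_v$ is constant, then either $W_v$ has at least two points, or $v$ has domain $\mathbb H$ and $W_v$ contains an interior point.*

By (c), each $U_v$ extends continuously over $W_v$. Summing (b) over the tree shows that $m_w$ is the total energy of the subtree at $w$, and that $\lim E(A_n)$ is the total energy of all curves, instantons and point masses. Thus (a)–(d) give convergence to a stable scaled instanton in the sense of [X, Definitions 6.2 and 6.3]. The flat case has no stable limit, and is likewise set aside in [X, (7.1)].

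### 2.5 The two estimates

For $1\le r_0<r_1\le\infty$, call
$$N(c;r_0,r_1)=\{z\in S:r_0<|z-c|<r_1\}$$
a *neck* if $c\in\partial S$ or $r_1\le\operatorname{dist}(c,\partial S)$. There are constants $\hbar,\delta,C>0$, depending only on $X$ and the bundle, for which every instanton satisfies the following.

**Theorem 2.** *If $z\in S$, $r\ge1$ and $\mu(D(z,r))\le\hbar$, then*
$$f(z)\le \frac Cr\,\mu(D(z,r))^{1/2}.$$

Here $z$ may lie on $\partial S$, so the estimate controls the curvature on $\mathbb R\times M_0$ too.

**Theorem 3.** *Let $N(c;r_0,r_1)$ be a neck of $\mu$-measure at most $\hbar$, and let $T\ge2$. Then $u$ is defined on $N(c;Tr_0,r_1/T)$. The measure of this smaller neck, the diameter of its image under $u$, and the diameter of the image under $x$ of each of its segments in $\partial S$ are all at most $CT^{-\delta}$.*

## 3. Slices of small curvature

Write $X=\mathbb R\times Y$, where $Y=M$ or $Y=\mathbb R\times\Sigma$. The ASD equation says that $F_A=ds\wedge a-*_Ya$ for a path $a(s)$ of one-forms on $Y$. Thus $\frac12|F_A|^2=|a|^2$. The Bianchi identity becomes
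$$\nabla_sa+*_Y\,d_Aa=0,\qquad d_A^*a=0,\tag{2}$$
where $d_A$ acts along $Y$.

Let $\alpha(z)=a|_{\{z\}\times\Sigma}$. Modulo $\operatorname{im}d_B$ we have $\partial_sB=\alpha$ and $\partial_tB=*_\Sigma\alpha$. So $u$ is holomorphic wherever it is defined, and
$$\partial_su=d\Pi_B(\alpha).\tag{3}$$

**Lemma 4.** *After decreasing $\varepsilon_0$, the following hold wherever $f\le\varepsilon_0$.*

*(a) The map $u$ is defined, and $|du|\le Cf$.*

*(b) The path $x$ has speed at most $Cf$.*

*(c) For $s\in\partial S$ there is $y(s)\in L$ with*
$$\operatorname{dist}(x(s),y(s))+\operatorname{dist}(u(s),\iota y(s))\le Cf(s).$$

We do not need $y$ to be continuous.

*Proof.* In a gauge with no $ds$ component, $\partial_sA=a$. So (b) follows from (U1).

For (a) and (c), arguing by contradiction, it suffices to prove the assertions along a subsequence of any sequence with $f_n(z_n)\to0$. By (U2), we may assume that the slices over $z_n$ converge smoothly to a flat connection. Near a flat connection on $\Sigma$, the map $\Pi$ is defined and has bounded derivative. So (3) and (U1) give (a).

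For (c), write the slice on $M_0$ as $\Gamma+\beta$, with $\Gamma$ flat and $\beta=\beta_n\to0$ smoothly. By (U1) its curvature $F$ satisfies $\|F\|_{L^2_2}\le Cf$. By the contraction principle, the equation
$$\xi=-G\omega,\qquad\text{where }\ \omega=F+[\beta\wedge\xi]+\tfrac12[\xi\wedge\xi],$$
has a solution with $\|\xi\|_{L^2_3}\le Cf$. Let $F'=d_\Gamma\xi+\omega$ be the curvature of $\Gamma+\beta+\xi$. By (Ho) and the Bianchi identity,
$$F'=Gd_\Gamma\omega=Gd_\Gamma F'=-G[(\beta+\xi)\wedge F'].$$
Since $\beta+\xi$ is uniformly small, this forces $F'=0$. Take $y=[\Gamma+\beta+\xi]$. Both distances in (c) are $O(\|\xi\|_{L^2_3})$, because $\Pi$ is Lipschitz near $\Gamma|_\Sigma$. ∎

## 4. The map $u$ detects the curvature

**Lemma 5 (Liouville).** *Let $\Gamma$ be a flat connection on $Y=M$ or $Y=\mathbb R\times\Sigma$, pulled back from $\Sigma$ on the cylindrical part. Let $a$ be a bounded smooth solution on $\mathbb R\times Y$ of*
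$$\partial_sa+*d_\Gamma a=0,\qquad d_\Gamma^*a=0.$$
*Then $a$ is independent of $s$ and closed, so its restrictions to the slices $\{t\}\times\Sigma$ have a common class $h\in H^1(\Sigma)$. If $h=0$, then $a=0$. If $Y=\mathbb R\times\Sigma$, then $a$ is the pullback of the harmonic representative of $h$.*

*Proof.* The operator $*d_\Gamma$ is formally self-adjoint on $Y$. So for a compactly supported path of one-forms $\beta$,
$$2\int_Y\langle\partial_s\beta,*d_\Gamma\beta\rangle=\partial_s\int_Y\langle\beta,*d_\Gamma\beta\rangle,$$
which integrates to zero in $s$. Hence $\|\partial_s\beta\|\le\|\partial_s\beta+*d_\Gamma\beta\|$ in $L^2(\mathbb R\times Y)$. Taking $\beta=\chi a$ for a cutoff function $\chi$ gives
$$\int\chi^2|\partial_sa|^2\le C\int|d\chi|^2|a|^2.\tag{4}$$

Let $\chi=\chi_0(s/R)\chi_0(t/R)$, where $\chi_0$ is a bump function equal to $1$ near $0$, and $t=0$ on $M_0$. Then $|d\chi|=O(1/R)$, and the support of $\chi$ has volume $O(R^2)$. So (4) gives $\partial_sa\in L^2$. The form $\partial_sa$ solves the same equations, and (4) applied to it gives $\partial_s^2a=0$. Since $a$ is bounded, $\partial_sa=0$. Hence $d_\Gamma a=0$.

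Suppose $h=0$. The map $H^1(Y)\to H^1(\Sigma)$ is injective, by (H2) when $Y=M$. So $a=d_\Gamma g$ for some section $g$. Since $H^0(\Sigma)=0$,
$$\|g\|_{L^2(\{t\}\times\Sigma)}\le C\|a\|_{L^2(\{t\}\times\Sigma)}\le C.$$
Pair $d_\Gamma^*d_\Gamma g=0$ with $\chi^2g$ on $Y$, where now $\chi=\chi_0(t/R)$. This gives
$$\int_Y\chi^2|a|^2\le4\int_Y|d\chi|^2|g|^2=O(1/R),$$
so $a=0$. For the last assertion, apply this to $a$ minus the harmonic representative of $h$. ∎

**Lemma 6.** *Suppose $f_n\le\lambda_n$ on $D(z_n,\rho_n)$, where $0<\lambda_n\to0$ and $\rho_n\to\infty$. Along a subsequence, $u_n(z_n)\to b$, and there is $h\in T_b\mathcal R$ such that:*

*(a) $\lambda_n^{-1}\partial_su_n\to h$ uniformly on $D(z_n,T)$, for every fixed $T$;*

*(b) if $h=0$, then $f_n(z_n)=o(\lambda_n)$;*

*(c) if $\operatorname{dist}(z_n,\partial S)\to\infty$, then $\lambda_n^{-2}e_n(z_n)\to|h|^2$.*

*Proof.* Pass to a subsequence along which $\operatorname{dist}(z_n,\partial S)$ is bounded or tends to infinity. In the first case translate by $-\operatorname{Re}z_n$ and put $Y=M$. In the second translate by $-z_n$ and put $Y=\mathbb R\times\Sigma$.

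By (U2), $A_n$ subconverges smoothly on compact subsets of $\mathbb R\times Y$, modulo gauge, to a flat connection. We may take it to be the pullback of a connection $\Gamma$ as in Lemma 5. By (U1), the forms $a_n/\lambda_n$ subconverge smoothly on compact sets to a bounded form $a$. By (2), Lemma 5 applies to $a$. Let $h$ be its class.

Now (3) and (NS) give (a). The last two assertions of Lemma 5 give (b) and (c), because the energy density of $A_n$ is $|a_n|^2$. ∎

**Lemma 7 (Key lemma).** *Suppose $f_n\le\lambda_n$ on $D(z_n,\rho_n)$, where $\rho_n\to\infty$ and $0<\lambda_n\rho_n\to0$. If*
$$\operatorname{diam}u_n(D(z_n,\rho_n))=o(\lambda_n\rho_n),$$
*then $f_n(z_n)=o(\lambda_n)$.*

*Proof.* We may pass to subsequences freely, so it suffices to show that $h=0$ in Lemma 6. The images of the discs shrink to $b$. We therefore work in a holomorphic chart around $b$, with values in $\mathbb C^q$.

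If $\operatorname{dist}(z_n,\partial S)\ge\rho_n/8$, Cauchy's estimate gives $|du_n(z_n)|=o(\lambda_n)$, so $h=0$.

Otherwise, translate so that $z_n=it_n$ with $0\le t_n<\rho_n/8$. Put $R=\rho_n/2$. The rectangle $Z=[-R,R]\times[0,R]$ lies in $D(z_n,\rho_n)$.

By Lemma 4(b,c) and $\lambda_n\rho_n\to0$, we may assume that $y_n(s)$ converges to a single point of $L$, uniformly for $|s|\le R$. Let $\Lambda$ be the branch at that point. It passes through $b$. Put $p_n=\iota y_n(0)$, and let $\mathrm{pr}_n$ be the real orthogonal projection of $\mathbb C^q$ with kernel $T_{p_n}\Lambda$. The function
$$g_n=\lambda_n^{-1}\,\mathrm{pr}_n(u_n-p_n)$$
is harmonic on $Z$. By the diameter hypothesis and Lemma 4(c), $\sup_Z|g_n|=o(R)$.

On the bottom side of $Z$ we have a better bound. By Lemma 4, the point $p=\iota y_n(s)\in\Lambda$ satisfies
$$|u_n(s)-p|\le C\lambda_n,\qquad |p-p_n|\le C\lambda_n(1+|s|).$$
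Since $\Lambda$ is smooth, $|\mathrm{pr}_n(p-p_n)|\le C|p-p_n|^2$. Therefore
$$|g_n(s)|\le C_1+C_1\lambda_ns^2\qquad(|s|\le R).$$

Choose $\eta_n\to0$ with $\eta_n\ge C_1\lambda_nR$ and $\eta_nR\ge\sup_Z|g_n|$. The harmonic polynomial
$$C_1+\frac{\eta_n}{R}\,(s^2-t^2+2Rt)$$
is then at least $|g_n|$ on all four sides of $Z$. As $|g_n|$ is subharmonic, the maximum principle gives
$$|g_n(s+it)|\le C_1+\eta_n(|s|+2t)\quad\text{on }Z.$$

Fix $T>0$ and put $\tau=t_n+T$. For large $n$, the disc of radius $\tau$ about $i\tau=z_n+iT$ lies in $Z$. The gradient estimate for harmonic functions on this disc gives
$$|dg_n(z_n+iT)|\le C\,\frac{C_1+5\eta_n\tau}{\tau}\le\frac{C}{T}+o(1),$$
with $C$ independent of $T$.

Let $\mathrm{pr}=\lim\mathrm{pr}_n$. By Lemma 6(a), the two partial derivatives of $g_n$ at $z_n+iT$ converge to $\mathrm{pr}(h)$ and $\mathrm{pr}(ih)$. These limits do not depend on $T$, so both vanish. Thus $h$ and $ih$ both lie in the Lagrangian subspace $T_b\Lambda$, and so $h=0$. ∎

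## 5. Proofs of the two estimates

### Proof of Theorem 2

Suppose no constants work. Then there are $A_n$, $\zeta_n$ and $r_n\ge1$ with
$$\varepsilon_n:=\mu_n(D(\zeta_n,r_n))\to0,\qquad r_nf_n(\zeta_n)/\sqrt{\varepsilon_n}\to\infty.$$
Since $f_n(\zeta_n)\le\sqrt{\varepsilon_n}$, we have $r_n\to\infty$. On $D(\zeta_n,r_n/2)$ we have $f_n\le\sqrt{\varepsilon_n}$. By Lemma 4(a) and Fubini,
$$\int_{D(\zeta_n,r_n/2)}|du_n|^2\le C\int_{D(\zeta_n,r_n/2)}f_n^2\le C\varepsilon_n.$$

Let $z_n$ maximise $(r_n/2-|z-\zeta_n|)f_n(z)$ on this disc. Put $d_n=r_n/2-|z_n-\zeta_n|$ and $\lambda_n=2f_n(z_n)$. Then
$$f_n\le\lambda_n\ \text{ on }D(z_n,d_n/2),\qquad \lambda_nd_n\ge r_nf_n(\zeta_n).$$
Set
$$\sigma_n=\min(\varepsilon_n^{1/4},\,\lambda_nd_n/2),\qquad\rho_n=\sigma_n/\lambda_n\le d_n/2.$$
Then $\sigma_n\to0$ and $\sigma_n/\sqrt{\varepsilon_n}\to\infty$. Since $\lambda_n\le2\sqrt{\varepsilon_n}$, also $\rho_n\to\infty$.

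The set $D(z_n,\rho_n)$ is convex and contains a half-disc of radius $\rho_n$. So Morrey's inequality holds on it with a uniform constant:
$$\operatorname{diam}u_n(D(z_n,\rho_n))\le C\rho_n^{1/2}\|du_n\|_{L^4}\le C\rho_n^{1/2}(\lambda_n^2\varepsilon_n)^{1/4}=C(\sigma_n\sqrt{\varepsilon_n})^{1/2}=o(\sigma_n).$$
Lemma 7 gives $f_n(z_n)=o(\lambda_n)$. This contradicts $\lambda_n=2f_n(z_n)$. ∎

### Proof of Theorem 3

Put $\Phi(r)=r\max\{f(z):z\in S,\ |z-c|=r\}$.

**Claim.** *There is $K\ge2$ with the following property. If $N(c;r/K,Kr)$ is a neck and $\Phi\le\eta\le1/K$ on $(r/K,Kr)$, then $\Phi(r)\le\eta/2$.*

Suppose not. Take counterexamples with $K_n\to\infty$. Then $r_n\ge K_n\to\infty$ and $0<\eta_n\to0$. We may assume that all the necks are half-annuli, and put $S'=\mathbb H$, or that all are annuli, and put $S'=\mathbb C$.

The maps $V_n(z)=u_n(c_n+r_nz)$ are defined on an exhaustion of $S'\setminus\{0\}$ and satisfy
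$$|dV_n(z)|\le C\eta_n/|z|.$$
So they subconverge locally uniformly to a constant $b$. We work in a holomorphic chart around $b$.

If $S'=\mathbb C$, put $p_n=V_n(1)$.

If $S'=\mathbb H$, Lemma 4 shows that, along a subsequence, $y_n(c_n+r_ns)$ converges locally uniformly to a constant on each ray $\pm s>0$. Let $\Lambda_\pm$ be the corresponding branches through $b$. For fixed $s$ with $\pm s>0$,
$$\operatorname{dist}(V_n(s),\Lambda_\pm)\le\frac{C\eta_n}{r_n|s|}=o(\eta_n).\tag{5}$$
Hence $V_n(1)$ is within $O(\eta_n)$ of both branches. By (1), it is within $O(\eta_n)$ of a point $p_n\in\Lambda_+\cap\Lambda_-$.

In both cases $(V_n-p_n)/\eta_n$ subconverges locally uniformly on $S'\setminus\{0\}$. The limit $V$ is continuous, is holomorphic in the interior, and satisfies
$$|V(z)|\le C(1+|\log|z||).$$

We show that $V$ is constant. A holomorphic function on $\mathbb C\setminus\{0\}$ that is $o(1/|z|)$ at $0$ and $o(|z|)$ at $\infty$ is constant. This settles the case $S'=\mathbb C$.

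If $S'=\mathbb H$, then (5) shows that $V$ maps the two rays into $T_b\Lambda_\pm$. By the normal form for a pair of Lagrangian subspaces of a Hermitian space, there are complex linear coordinates in which
$$T_b\Lambda_+=\mathbb R^q,\qquad T_b\Lambda_-=\bigoplus_k e^{i\theta_k}\mathbb R,\qquad0\le\theta_k<\pi.$$
For each coordinate $V^k$, the function $z^{-\theta_k/\pi}V^k(z)$ is real on both rays. It extends to $\mathbb C\setminus\{0\}$ by Schwarz reflection, and so is constant by the same growth criterion. If $\theta_k>0$, it tends to zero at infinity and therefore vanishes. In either case $V^k$ is constant.

Choose $z_n$ with $|z_n-c_n|=r_n$ and $f_n(z_n)>\eta_n/(2r_n)$. Since $V$ is constant,
$$\operatorname{diam}u_n(D(z_n,r_n/2))=o(\eta_n).$$
Lemma 7, with $\rho_n=r_n/2$ and $\lambda_n=2\eta_n/r_n$, gives $f_n(z_n)=o(\eta_n/r_n)$. This contradiction proves the Claim.

Now take a neck of measure at most $\hbar$. Theorem 2, applied to discs of radius $|z-c|/2$, gives $\Phi\le2C\sqrt\hbar$ on $(2r_0,r_1/2)$. Decrease $\hbar$ so that $2C\sqrt\hbar\le1/K$ and $\sqrt\hbar\le\varepsilon_0$. Then $f\le\varepsilon_0$ on $N(c;2r_0,r_1/2)$.

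By induction, the Claim gives $\Phi\le2^{-j}/K$ on $(2K^jr_0,\ r_1/(2K^j))$. With $\delta=\log2/\log K$, this implies
$$\Phi(r)\le C\big((r_0/r)^\delta+(r/r_1)^\delta\big)\qquad(2r_0<r<r_1/2).$$
So over $(Tr_0,r_1/T)$, the quantities $\sup\Phi$, $\int\Phi\,dr/r$ and $\int\Phi^2\,dr/r$ are all $O(T^{-\delta})$.

By Lemma 4, the first bounds the length of $u$ along circular arcs, and the second bounds the lengths of $u$ and $x$ along radial segments. By (U1), the third bounds the measure. ∎

## 6. Proof of Theorem 1

### 6.1 Convergence in one frame

**Proposition 8.** *In any frame, a subsequence of $A_n$ converges. At scale $\infty$, every $m_w$ is at least $\hbar$.*

*Proof.* At scale $1$ this is (U2).

At scale $\infty$, pass to a subsequence with $\varphi_n^*\mu_n\to\nu$. Let $W$ be the finite set of atoms of $\nu$ of mass at least $\hbar$. Each point outside $W$ is the centre of a closed disc of $\nu$-measure less than $\hbar$. So Theorem 2 gives
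$$f_n\circ\varphi_n=O(1/\rho_n)\quad\text{locally uniformly on }S'\setminus W,\tag{6}$$
including the boundary.

By Lemma 4, the maps $u_n\circ\varphi_n$ and $x_n\circ\varphi_n$ are locally uniformly Lipschitz off $W$. The latter lie within $O(1/\rho_n)$ of the compact set $L$. Arzelà–Ascoli gives continuous limits $U$ and $\gamma$, and Lemma 4(c) gives $\iota\circ\gamma=U$. Since the maps $u_n$ are holomorphic, the convergence is smooth in the interior and $U$ is holomorphic there.

Let $\zeta_n$ converge to an interior point of $S'\setminus W$. By (6), Lemma 6 applies at $\varphi_n(\zeta_n)$ with $\lambda_n=C/\rho_n$. Its parts (a) and (c), applied to arbitrary subsequences, give
$$\rho_n^2\,e_n(\varphi_n(\zeta_n))-|\partial_s(u_n\circ\varphi_n)(\zeta_n)|^2\to0.$$
Hence $\rho_n^2\,e_n\circ\varphi_n\to|\partial_sU|^2$ locally uniformly in the interior of $S'\setminus W$.

By (6) and (U1), these area densities are locally bounded on $S'\setminus W$, up to the boundary. The line density of $\varphi_n^*\mu_n$ is $\rho_n\,e_{0,n}\circ\varphi_n=O(1/\rho_n)$. Dominated convergence gives $\nu=|\partial_sU|^2ds\,dt$ on $S'\setminus W$. Put $m_w=\nu(\{w\})$. ∎

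### 6.2 Constructing a vertex

Pass to a subsequence with $E(A_n)\to E$. If $E<\hbar$, Theorem 2 with $r\to\infty$ shows that $A_n$ is flat for large $n$, and (U2) finishes the proof. So assume $E\ge\hbar$.

One construction produces both the root and all children. Its input is a mass $m\ge\hbar$, regions $\Omega_n$ and radii $R_n$.

* *For the root*, put $m=E$, $\Omega_n=S$ and $R_n=\infty$. Call this a boundary step if $S=\mathbb H$.
* *For the child at $w\in W_v$*, let $v$ have frame $\varphi_n$, scale factors $\rho_n$ and limit measure $\nu$. Put $m=m_w$. Choose $\kappa>0$ such that $\nu(D(w,2\kappa))<m+\hbar/2$, and such that this disc misses the boundary if $w$ is interior. Here the disc is taken in the domain of $v$. Put $\Omega_n=\varphi_n(D(w,2\kappa))$ and $R_n=\kappa\rho_n$. Call this a boundary step if $w$ is a boundary point.

All other steps are *interior*. In every case $\mu_n(\Omega_n)<m+\hbar/2$ for large $n$.

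Let $D(z_n,r_n)$, with $z_n\in\Omega_n$, be a disc of least radius such that
$$\mu_n(D(z_n,r_n)\cap\Omega_n)\ge m-\hbar/2.$$
The minimum is attained because $\mu_n$ is finite and the discs are closed.

For a child, the image under $\varphi_n$ of any fixed small disc about $w$ is eventually a competitor, so $r_n=o(\rho_n)$. Any limit point of $\varphi_n^{-1}(z_n)$ is then an atom of $\nu$ in $D(w,2\kappa)$. The only such atom is $w$, so $\varphi_n^{-1}(z_n)\to w$.

Define
$$(c_n,\sigma_n)=\begin{cases}\big(z_n,\ \max(1,r_n)\big)&\text{in an interior step,}\\[2pt] \big(\operatorname{Re}z_n,\ \max(1,r_n+\operatorname{Im}z_n)\big)&\text{in a boundary step.}\end{cases}$$
Then $D(z_n,r_n)\subset D(c_n,\sigma_n)$. Along a subsequence, one of two cases occurs.

* If $\sigma_n\to\infty$, put $\psi_n(z)=c_n+\sigma_nz$ and $\sigma=1$.
* If $\sigma_n$ is bounded, replace it by a constant upper bound $\sigma$, and put $\psi_n(z)=c_n+z$.

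For a child, $\sigma_n=o(\rho_n)$ and $\varphi_n^{-1}\circ\psi_n\to w$. In an interior step, $\operatorname{dist}(c_n,\partial S)\ge R_n$ for large $n$. So $\psi_n$ is a frame, with domain $\mathbb H$ exactly in boundary steps. Proposition 8 gives a limit in this frame. This is the new vertex. Write $\nu'=\lim\psi_n^*\mu_n$.

### 6.3 Energy and matching

For large $n$, the neck $N(c_n;\sigma_n,R_n)$ lies in $\Omega_n\setminus D(z_n,r_n)$, so its measure is less than $\hbar$. Theorem 3 therefore applies to
$$N_n(T)=N(c_n;T\sigma_n,R_n/T),\qquad T\ge2.$$
In the new frame, $N_n(T)$ tends to $\{|z|>T\sigma\}$. In the parent's frame, if there is a parent, it tends to $\{0<|z-w|<\kappa/T\}$.

*Energy.* For all but countably many $T$, the bound $\mu_n(N_n(T))\le CT^{-\delta}$ passes to the limit as
$$\big|\nu(D(w,\kappa/T))-\nu'(D(0,T\sigma))\big|\le CT^{-\delta}.$$
For the root, the first term is replaced by $E$. Letting $T\to\infty$ shows that the new vertex has mass $m$.

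*Matching.* Let $u'$ and $x'$ be the limits of $u_n\circ\psi_n$ and $x_n\circ\psi_n$ outside a large disc. At scale $\infty$ they are the new maps $U$ and $\gamma$. At scale $1$ they are the maps $u$ and $x$ of the limiting instanton. The function $f$ of that instanton tends to zero at infinity, so $x'$ approaches $L$ by Lemma 4(c).

Pass to the limit in the diameter bounds of Theorem 3, with $T$ large. The set
$$u'(\{|z|>T\sigma\})\ \cup\ U_v(\{0<|z-w|<\kappa/T\})$$
has diameter at most $CT^{-\delta}$. In a boundary step, so does
$$x'(\{\pm s>T\sigma\})\ \cup\ \gamma_v(\{0<\pm(s-w)<\kappa/T\})$$
for each sign. For the root, omit the second set in each union.

Let $T\to\infty$. Since $\mathcal R$ and $L$ are compact, $u'$ has a limit $b\in\mathcal R$ and $x'$ has limits $\ell_\pm\in L$. The parent's limits at $w$ exist and equal these. Also $\iota(\ell_\pm)=b$, by the boundary condition at scale $\infty$ and by Lemma 4(c) at scale $1$.

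At scale $1$, (U2) shows that any sequence of slices going to infinity subconverges smoothly, modulo gauge, to a flat connection. Its class must be $b$ or $\ell_\pm$ respectively, so these limits are smooth limits. This proves (c).

### 6.4 Stability and termination

The new vertex has mass $m\ge\hbar>0$. If it has scale $1$, it is a leaf and there is nothing more to check. If it has scale $\infty$, pass to a subsequence along which $r_n/\sigma_n$ converges.

*Case 1: the limit is positive.* This always holds in an interior step. Every atom of $\nu'$ then has mass at most $m-\hbar/2$. Indeed, a small disc about a heavier atom would give a competitor of radius less than $r_n$. Since the total mass is $m$, a constant map must carry at least two atoms.

*Case 2: the limit is zero.* This is a boundary step, and $\psi_n^{-1}(D(z_n,r_n))$ shrinks to the interior point $i\in\mathbb H$. So $\nu'$ has an atom there of mass at least $m-\hbar/2$. It is the only atom, since any other would have mass at least $\hbar$. The next step, at this atom, is an interior step.

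In both cases (d) holds.

Start with the root and repeat the construction at every point of every $W_v$. Along each branch of the tree, the mass never increases and stays at least $\hbar$. Case 2 cannot occur twice in succession, so the mass drops by at least $\hbar/2$ every two generations. Each vertex has at most $E/\hbar$ children. Hence the construction stops after finitely many steps, and only finitely many subsequences are taken.

Assertions (a) and (b) follow from §6.2 and the energy identity in §6.3. This proves Theorem 1. ∎
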